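\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent\textsc{#1.} }{\hfill\ensuremath{\blacksquare}\par\medskip}

\newcommand{\rad}{\textup{rad}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZW}{\mathcal{Z}_W}

\begin{document}

\title{The Radical of the $p$-Modular Descent Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Atkinson, Pfeiffer and van
Willigenburg on the radical of a descent algebra in prime characteristic.
A comparison of traces shows that each integral element of the descent
algebra satisfies a polynomial whose roots are the values of the
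associated character. The theorem follows by reducing this polynomial
modulo $p$ and counting fixed cosets. The description of the radical in
characteristic zero is not assumed.
\end{abstract}

\section{Introduction}\label{intro}

In 1976 Solomon \cite{Sol} attached a descent algebra to each finite
Coxeter group and found its radical over the rationals. The corresponding
problem in characteristic $p$ was solved for symmetric groups by Atkinson
and van Willigenburg \cite{AvW}, and in general by Atkinson, Pfeiffer and
van Willigenburg \cite{APvW}. This paper derives the general result
directly from the multiplication rule that defines the algebra.

Let $(W,S)$ be a finite Coxeter system. For $J\subseteq S$ write $W_J$ for
the subgroup generated by $J$, and $X_J$ for the set of shortest
representatives of the cosets $gW_J$. Put
\[
 x_J=\sum_{w\in X_J}w\in\Z W,\qquad n_J=[N_W(W_J):W_J].
\]
Thus $1\in X_J$ for every $J$, and $x_S=1$. The one theorem on Coxeter
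groups that we quote is the one needed to define the descent algebra.

\begin{theorem}[\cite{Sol}; see also {\cite[\S2.1]{GP}}]\label{solomon}
The elements $x_J$ are linearly independent. For $J,K\subseteq S$ the set
$X_{JK}=X_J^{-1}\cap X_K$ contains exactly one element of each double coset
$W_JgW_K$. Every $d\in X_{JK}$ satisfies
$d^{-1}W_Jd\cap W_K=W_{d^{-1}Jd\cap K}$, and
\[
 x_Jx_K=\sum_{d\in X_{JK}}x_{d^{-1}Jd\cap K}.
\]
\end{theorem}

The $\Z$-span $\ZW$ of the $x_J$ is therefore a ring. Its $\Q$-span is the
descent algebra $\Sigma_W$ and, for a prime $p$, the \emph{$p$-modular
descent algebra} is the $\Fp$-algebra $\Sigma(W,p)=\ZW/p\ZW$. A bar will
denote reduction modulo $p$.

Let $\chi_J(w)$ be the number of cosets in $W/W_J$ fixed by $w$, and let
$\theta$ be the linear map from $\ZW$ to the ring of functions $W\to\Z$
given by $\theta(x_J)=\chi_J$. It induces a map $\phi$ from $\Sigma(W,p)$ to
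the algebra of functions $W\to\Fp$, with
$\phi(\overline{x})(w)=\overline{\theta(x)(w)}$. The theorem of \cite{APvW}
says that $\ker\phi$ is the radical of $\Sigma(W,p)$, and gives a spanning
set for it.

The proof in \cite{APvW} starts from Solomon's description of
$\rad(\Sigma_W)$. It identifies certain structure constants with marks,
and identifies marks with character values by means of parabolic closures
and Coxeter elements. It then shows that the semisimple quotient is
commutative, proves by induction that certain $\overline{x}_J$ are
nilpotent, and compares dimensions. One can shorten this by using the
triangular action of the algebra on its basis (see \cite[Lemma 6]{AvW} and
\cite[\S1]{BP}), but the diagonal entries must still be identified with
character values at Coxeter elements. For symmetric groups Schocker
\cite[\S3]{Sch} gave a brief deduction from two other theorems: Bidigare's
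embedding of the descent algebra in a semigroup algebra, and Brown's
description of the radical of the latter.

The proof below needs none of these steps. It rests on the equality of the
trace of $x$ on $\Q W$ with $\sum_w\theta(x)(w)$. This equality is well
known. Bonnaf\'e and Pfeiffer \cite[\S3]{BP} use it to find eigenvalue
multiplicities once the simple modules have been determined, so the
eigenvalues in Lemma \ref{poly} are not new. Recognising a radical by traces
is also a classical device in characteristic zero (Dickson's criterion),
and to the best of our recollection it is applied to a generalised descent
algebra over $\Q$ in \cite{BH}. That criterion fails in characteristic $p$.
Our observation is that the traces yield at the outset a monic equation
over $\Z$, and that this equation survives reduction modulo every prime.

Section \ref{marks} proves three standard facts about marks. Section
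\ref{radical} contains the equation and the proof of the theorem, and in
section \ref{reps} we read off the irreducible representations.

\section{Parabolic marks}\label{marks}

For a subgroup $H$ of $W$ define a linear map $\beta_H:\ZW\to\Z$ by
\[
 \beta_H(x_J)=|\Fix_{W/W_J}(H)|,
\]
the \emph{mark} of $H$ on $W/W_J$. The following properties of marks go back
to Burnside. For their use with descent algebras see \cite{BBHT,APvW}.

\begin{lemma}\label{marklemma}
Let $H\leq W$ and $J,K\subseteq S$.
\begin{enumerate}
\item $\beta_H$ is a ring homomorphism.
\item $\beta_H(x_J)$ depends only on the conjugacy class of $J$, and is
divisible by $n_J$.
\item $\beta_{W_K}(x_K)=n_K$. If $|W_J|\leq|W_K|$ and $J$ is not conjugate
to $K$, then $\beta_{W_K}(x_J)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The pairs $(d^{-1}W_J,W_K)$ with $d\in X_{JK}$ represent the orbits of $W$
on $W/W_J\times W/W_K$, and their stabilisers are the groups
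$W_{d^{-1}Jd\cap K}$. Counting the pairs fixed by $H$ one orbit at a time
gives $\beta_H(x_J)\beta_H(x_K)=\beta_H(x_Jx_K)$, by Theorem \ref{solomon}.
Also $\beta_H(x_S)=1$.

2. Conjugate subgroups have isomorphic coset spaces. The group
$N_W(W_J)/W_J$ acts freely on $W/W_J$ by right multiplication. This action
commutes with that of $H$, so the cosets fixed by $H$ fall into orbits of
size $n_J$.

3. The group $W_K$ fixes $gW_J$ if and only if $W_K\leq gW_Jg^{-1}$. When
$|W_J|\leq|W_K|$ this means $W_K=gW_Jg^{-1}$, and for $J=K$ there are $n_K$
such cosets. It remains to recall why $J$ and $K$ are conjugate if $W_J$
and $W_K$ are. In that case $d^{-1}W_Jd=W_K$ for some $d\in X_{JK}$, so
$W_K=W_{d^{-1}Jd\cap K}$. Distinct subsets of $S$ generate distinct
subgroups, whence $K\subseteq d^{-1}Jd$. By symmetry $|J|=|K|$, and so
$K=d^{-1}Jd$.
\end{proof}

Since $\theta(x)(w)=\beta_{\langle w\rangle}(x)$, the first part shows that
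$\theta$ and $\phi$ are ring homomorphisms.

\section{The radical of $\Sigma(W,p)$}\label{radical}

We can now state and prove the theorem of Atkinson, Pfeiffer and van
Willigenburg.

\begin{theorem}\label{main}
For every finite Coxeter system $(W,S)$ and every prime $p$, the radical of
$\Sigma(W,p)$ equals $\ker\phi$. It is spanned by the differences
$\overline{x}_J-\overline{x}_K$ with $J$ and $K$ conjugate subsets of $S$,
and the elements $\overline{x}_J$ with $p\mid n_J$.
\end{theorem}

\begin{lemma}\label{poly}
Every $x\in\ZW$ satisfies
\[
 \prod_{w\in W}\bigl(x-\theta(x)(w)\cdot1\bigr)=0.
\]
\end{lemma}

\begin{proof}
Let $\tr(y)$ be the trace of left multiplication by $y$ on $\Q W$. It is
$|W|$ times the coefficient of $1$ in $y$, so $\tr(x_J)=|W|$. Each coset of
$W_J$ is fixed by exactly $|W_J|$ elements of $W$, so
$\sum_w\chi_J(w)=|W|$ as well. By linearity $\tr(y)=\sum_w\theta(y)(w)$ for
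all $y\in\ZW$. As $\theta$ is a homomorphism, the choice $y=x^m$ gives
\[
 \tr(x^m)=\sum_{w\in W}\bigl(\theta(x)(w)\bigr)^m\qquad(m\geq1).
\]
The $|W|$ complex eigenvalues of $x$ thus have the same power sums as the
$|W|$ integers $\theta(x)(w)$. By Newton's identities the characteristic
polynomial of $x$ is $f(t)=\prod_w\bigl(t-\theta(x)(w)\bigr)$. By the
Cayley--Hamilton theorem $f(x)$ annihilates $\Q W$, and so $f(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\ZW$ with $\phi(\overline{x})=0$, so that $p$ divides every
$\theta(x)(w)$. The equation of Lemma \ref{poly} holds in the ring $\ZW$,
and modulo $p\ZW$ it reads $\overline{x}^{\,|W|}=0$. Hence $\ker\phi$ is an
ideal of nilpotent elements, and so lies in the radical. Conversely, the
elements of the radical are nilpotent, and a nilpotent function $W\to\Fp$
is zero. Therefore $\rad(\Sigma(W,p))=\ker\phi$.

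Let $R$ be the span of the elements listed in the theorem. By Lemma
\ref{marklemma}(2) with $H=\langle w\rangle$, $R$ lies in $\ker\phi$ and so
in the radical. Let $F$ contain one subset from each conjugacy class of
subsets $J\subseteq S$ with $p\nmid n_J$. Any element of the radical is
congruent modulo $R$ to an element
\[
 y=\sum_{J\in F}a_J\overline{x}_J\qquad(a_J\in\Fp),
\]
which is again in the radical and hence nilpotent. Suppose that $y\neq0$,
and among the $K\in F$ with $a_K\neq0$ choose one with $|W_K|$ largest. By
Lemma \ref{marklemma}(3),
\begin{equation}\label{lead}
 \overline{\beta}_{W_K}(y)=a_K\overline{n}_K\neq0.
\end{equation}
This is impossible, because $\overline{\beta}_{W_K}:\Sigma(W,p)\to\Fp$ is a
homomorphism to a field and $y$ is nilpotent. So $y=0$, and the radical
is $R$.
\end{proof}

\section{Representation Theory of $\Sigma(W,p)$}\label{reps}

The irreducible representations, which were also found in \cite{APvW},
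have already appeared in the proof.

\begin{corollary}
The irreducible representations of $\Sigma(W,p)$ are the one-dimensional
representations $\overline{\beta}_{W_K}$ with $K\in F$, and these are
distinct.
\end{corollary}

\begin{proof}
Together these maps form a homomorphism $\Sigma(W,p)\to\Fp^{\,F}$ which
vanishes on the radical $R$. Let $Y$ be the span of the $\overline{x}_J$ with
$J\in F$. The calculation (\ref{lead}) applies to every non-zero $y\in Y$,
so the homomorphism is injective on $Y$. Since $\dim Y=|F|$ and
$\Sigma(W,p)=R+Y$, it induces an isomorphism of algebras
$\Sigma(W,p)/R\cong\Fp^{\,F}$.
\end{proof}

Finally, the choice of $\Fp$ as ground field is no restriction. If $k$ is
any field of characteristic $p$ then $k\otimes R=\ker(1\otimes\phi)$ is a
nilpotent ideal of $k\otimes\Sigma(W,p)$ with quotient $k^F$, and is
therefore the radical. Over $\Q$ the proofs of Lemma \ref{poly} and Theorem
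\ref{main} apply without any reduction, with $F$ representing all conjugacy
classes of subsets of $S$. They then give Solomon's description of
$\rad(\Sigma_W)$.

\begin{thebibliography}{9}

\bibitem{APvW} M.D. Atkinson, G. Pfeiffer and S.J. van Willigenburg,
The $p$-modular descent algebras, \emph{Algebr. Represent. Theory}
\textbf{5} (2002), 101--113; arXiv:0706.2908.

\bibitem{AvW} M.D. Atkinson and S.J. van Willigenburg,
The $p$-modular descent algebra of the symmetric group,
\emph{Bull. London Math. Soc.} \textbf{29} (1997), 407--414;
arXiv:0706.2707.

\bibitem{BBHT} F. Bergeron, N. Bergeron, R.B. Howlett and D.E. Taylor,
A decomposition of the descent algebra of a finite Coxeter group,
\emph{J. Algebraic Combin.} \textbf{1} (1992), 23--44.

\bibitem{BH} C. Bonnaf\'e and C. Hohlweg,
Generalized descent algebra and construction of irreducible characters of
hyperoctahedral groups, \emph{Ann. Inst. Fourier} \textbf{56} (2006),
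131--181; arXiv:math/0409199.

\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer,
Around Solomon's descent algebras, \emph{Algebr. Represent. Theory}
\textbf{11} (2008), 577--602; arXiv:math/0601317.

\bibitem{GP} M. Geck and G. Pfeiffer,
\emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras},
Oxford University Press, 2000.

\bibitem{Sch} M. Schocker,
The module structure of the Solomon--Tits algebra of the symmetric group,
\emph{J. Algebra} \textbf{301} (2006), 554--586; arXiv:math/0505137.

\bibitem{Sol} L. Solomon,
A Mackey formula in the group ring of a Coxeter group,
\emph{J. Algebra} \textbf{41} (1976), 255--268.

\end{thebibliography}

\end{document}
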